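\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Unbounded motions of coupled asymmetric oscillators at resonance: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\small
{\bf Abstract.} Boscaggin, Dambrosio and Papini proved that the resonant system
\[
\left\{\begin{array}{l}
\ddot x_1+a_1x_1^+-b_1x_1^-+\phi_1(x_2)=p_1(t)\\[4pt]
\ddot x_2+a_2x_2^+-b_2x_2^-+\phi_2(x_1)=p_2(t)
\end{array}\right.
\]
has an infinite measure set of unbounded solutions if its resonance function $L:\mathbb T^2\to\R^2$ has a zero at which the Jacobian is a so-called $\mathcal D^+$-matrix. We give a short, self-contained proof. When the amplitudes are divided by time, the escaping motion becomes a sink of an averaged vector field, and one inequality shows that a ball around the sink is trapped. The argument only needs the Jacobian to have negative diagonal entries and positive determinant, and it gives the exact growth rate of the solutions.
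\medbreak\noindent
{\bf Keywords.} Asymmetric oscillators, resonance, unbounded solutions, averaging.

\noindent
{\bf AMS Subject Classification.} 34C11, 34C15, 34C29.
\end{quote}

\section{Introduction}

The subject of this paper is the growth of solutions of the system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\ddot x_1+a_1x_1^+-b_1x_1^-+\phi_1(x_2)=p_1(t)\\[4pt]
\ddot x_2+a_2x_2^+-b_2x_2^-+\phi_2(x_1)=p_2(t),
\end{array}\right.
\end{equation}
where $x^\pm=\max\{\pm x,0\}$. The forcing terms $p_i$ are continuous and $2\pi$-periodic, and the constants $a_i,b_i>0$ satisfy, for a positive integer $n$, the resonance condition
\begin{equation}\label{res}
\frac1{\sqrt{a_i}}+\frac1{\sqrt{b_i}}=\frac2n,\qquad i=1,2.
\end{equation}
The couplings $\phi_i:\R\to\R$ are locally Lipschitz continuous and have finite limits at $\pm\infty$, so they are bounded. Adding the same constant to $\phi_i$ and $p_i$, we normalize them by
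\begin{equation}\label{lim}
\phi_i(-\infty)=-\phi_i(+\infty),\qquad i=1,2.
\end{equation}
These assumptions are in force throughout. They ensure that Cauchy problems for \eqref{sys} have unique, global solutions.

For the single oscillator $\ddot x+ax^+-bx^-=p(t)$, large solutions are governed by a resonance function that goes back to Dancer \cite{Dan76}. Alonso and Ortega \cite{AO98} showed that if this function has zeros, and they are all simple, then every large solution is unbounded in the past or in the future. Bounded perturbations and planar systems are treated in \cite{Dam02,FF05,FM00}, and degenerate cases in \cite{LL26}; see also the survey \cite{Maw07}.

Boscaggin, Dambrosio and Papini took up the problem for systems, first with linear oscillators \cite{BDP22} and then for \eqref{sys} in \cite{BDP24}. The latter paper introduces a resonance function $L=(L_1,L_2)$ of two phases, recalled in \eqref{L} below, and calls $(m_{ij})$ a \emph{$\mathcal D^+$-matrix} when
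\begin{equation}\label{Dplus}
m_{11}<0,\qquad m_{22}<0,\qquad |m_{12}m_{22}+m_{11}m_{21}|<2m_{11}m_{22}.
\end{equation}
Its main result, \cite[Theorem 4.1]{BDP24}, is the following: if $L(\omega)=0$ and $JL(\omega)$ is a $\mathcal D^+$-matrix, then $|x_i(t)|^2+|\dot x_i(t)|^2\to+\infty$ as $t\to+\infty$, for $i=1,2$ and for a set of initial data of infinite measure. The proof given there, the only one we know, expands the Poincar\'e map at infinity and builds an unbounded invariant region. The two phases move with two different step sizes, the reciprocals of the amplitudes. This calls for an estimate of the operator norm of a two-parameter family of matrices, and for separate invariance arguments for the amplitudes, their ratio and the phases.

Our aim is a proof in which none of these estimates is needed. The idea is to divide both amplitudes by $t$. Amplitudes and phases then move with the single step size $1/k$ during the $k$-th period, and the unbounded region is replaced by a ball.

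In Section \ref{sec2} we make this change of variables and show, by dominated convergence, that the map over the $k$-th period is approximately an Euler step for an explicit vector field $V$.

In Section \ref{sec3} we observe that $\omega$ gives an equilibrium of $V$. The linearization there is block triangular, and a trace and a determinant show that the equilibrium is a sink. One inequality then proves that a small ball is invariant and that its orbits converge.

In Section \ref{sec4} we deduce Theorem \ref{main}, which contains \cite[Theorem 4.1]{BDP24}. The last inequality in \eqref{Dplus} is weakened to $\det JL(\omega)>0$, and the leading term of the solutions is identified. We also improve a constant in one of the applications of \cite{BDP24}, and explain why the proof covers different resonances and longer cycles of oscillators, two extensions left open there.

The tools are classical. The amplitude--phase coordinates and the function $L$ come from \cite{AO98,BDP24}, and Lemma \ref{euler} is a rescaled form of the expansion in those papers. Averaging was applied to the scalar oscillator by Fabry and Mawhin \cite{FM00}. Comparing a recursion of step $1/k$ with a vector field is the ODE method of stochastic approximation \cite{Lju77}; the recursive inequality we use is of the type studied by Chung \cite{Chu54}, and the adapted scalar product is Lyapunov's. Sultanov \cite{Sul24} combines averaging and Lyapunov functions in a related way, to obtain phase locking for smooth planar systems with decaying perturbations. What we add is the reduction of \eqref{sys} to such a setting. No result of the cited papers is used in the proofs.

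\medbreak\noindent
\textbf{Notation.} The index $i\in\{1,2\}$ is taken modulo $2$. We write $\partial_j=\partial/\partial\theta_j$ and use $J$ for Jacobian matrices. The Euclidean norm and scalar product are $|u|$ and $u\cdot v$. Numbered statements of \cite{BDP24} refer to its arXiv version.

\section{Rescaled coordinates: preliminary estimates}\label{sec2}

We first recall the definition of $L$, and then write \eqref{sys} in variables adapted to linear growth.

\subsection{The asymmetric cosine and the resonance function}

Let $C_i$ be the solution of $\ddot x+a_ix^+-b_ix^-=0$ with $x(0)=1$, $\dot x(0)=0$, and put
\[
S_i=\dot C_i,\qquad \gamma_i=\sqrt{2n/a_i},\qquad \tau_i=\pi/(2\sqrt{a_i}).
\]
The function $C_i$ is even, of class $C^2$ and, by \eqref{res}, $2\pi/n$-periodic. Modulo $2\pi/n$, it is positive on $(-\tau_i,\tau_i)$, zero at $\pm\tau_i$ and negative elsewhere. Conservation of energy reads
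\begin{equation}\label{energy}
S_i^2-C_i\dot S_i=S_i^2+a_i(C_i^+)^2+b_i(C_i^-)^2=a_i.
\end{equation}
For $\theta=(\theta_1,\theta_2)\in\R^2$, set
\[
q_i(t,\theta)=p_i(t)-\phi_i(+\infty)\sgn C_{i+1}(t+\theta_{i+1}/n).
\]
The \emph{resonance function} $L=(L_1,L_2)$ is defined by
\begin{equation}\label{L}
L_i(\theta)=-\frac{\gamma_i}2\int_0^{2\pi}C_i(t+\theta_i/n)\,q_i(t,\theta)\,dt.
\end{equation}
Since $q_i$ does not depend on $\theta_i$,
\begin{equation}\label{dL}
\partial_iL_i(\theta)=-\frac{\gamma_i}{2n}\int_0^{2\pi}S_i(t+\theta_i/n)\,q_i(t,\theta)\,dt.
\end{equation}
Translating $t$ by $\theta_{i+1}/n$ in the coupling term of \eqref{L} gives the form in which $L$ appears in \cite{BDP24}:
\begin{equation}\label{L2}
L_i(\theta)=\Phi_i(\theta_i)+\gamma_in\,\phi_i(+\infty)\bigl(\Lambda_i(\theta_i-\theta_{i+1})-\alpha_i\bigr),
\end{equation}
where $\alpha_i=\frac1{2n}\int_0^{2\pi}C_i$ and
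\[
\Phi_i(u)=-\frac{\gamma_i}2\int_0^{2\pi}C_i(t+u/n)\,p_i(t)\,dt,\qquad
\Lambda_i(u)=\int_{-\tau_{i+1}}^{\tau_{i+1}}C_i(t+u/n)\,dt.
\]
In particular, $L$ is of class $C^2$.

\subsection{Asymptotics of the period maps}

For $t>0$, we look for solutions of \eqref{sys} of the form
\begin{equation}\label{coord}
x_i=\gamma_i\,t\rho_i\,C_i(t+\theta_i/n),\qquad
\dot x_i=\gamma_i\,t\rho_i\,S_i(t+\theta_i/n),
\end{equation}
with $w=(\rho,\theta)$ a function of $t$ taking values in $\Omega=(0,+\infty)^2\times\R^2$. Put
\[
f_i(t,w)=p_i(t)-\phi_i\bigl(\gamma_{i+1}\,t\rho_{i+1}\,C_{i+1}(t+\theta_{i+1}/n)\bigr),
\]
and consider the system
\begin{equation}\label{wsys}
\left\{\begin{aligned}
t\dot\rho_i&=\frac{\gamma_i}{2n}\,S_i(t+\theta_i/n)\,f_i(t,w)-\rho_i\\
t\dot\theta_i&=-\frac{\gamma_i}{2\rho_i}\,C_i(t+\theta_i/n)\,f_i(t,w)
\end{aligned}\right.\qquad i=1,2.
\end{equation}
We abbreviate it as $t\dot w=F(t,w)$; the function $F$ is continuous, and locally Lipschitz in $w$.

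Every solution of \eqref{wsys} gives, through \eqref{coord}, a solution of \eqref{sys}. Indeed, omit the arguments and let $r_i=t\rho_i$. Then $\dot r_i=\frac{\gamma_i}{2n}S_if_i$ and $r_i\dot\theta_i=-\frac{\gamma_i}2C_if_i$, so that, by \eqref{energy},
\begin{align*}
\frac d{dt}(\gamma_ir_iC_i)&=\gamma_ir_iS_i+\frac{\gamma_i^2}{2n}(S_iC_i-C_iS_i)f_i=\gamma_ir_iS_i,\\
\frac d{dt}(\gamma_ir_iS_i)&=\gamma_ir_i\dot S_i+\frac{\gamma_i^2}{2n}(S_i^2-C_i\dot S_i)f_i=-a_ix_i^++b_ix_i^-+f_i.
\end{align*}

The behavior of \eqref{wsys} for large $t$ is described by the $C^1$ vector field $V:\Omega\to\R^4$,
\[
V(\rho,\theta)=\left(-\frac{\partial_1L_1(\theta)}{2\pi}-\rho_1,\ -\frac{\partial_2L_2(\theta)}{2\pi}-\rho_2,\ \frac{L_1(\theta)}{2\pi\rho_1},\ \frac{L_2(\theta)}{2\pi\rho_2}\right).
\]

\begin{lemma}\label{euler}
Let $K\subset\Omega$ be compact. For every large integer $k$ and every $w\in K$, the solution of \eqref{wsys} that equals $w$ at $t=2\pi k$ exists on $[2\pi k,2\pi(k+1)]$ and stays within $O(1/k)$ of $w$ there. Its value $P_k(w)$ at $t=2\pi(k+1)$ satisfies
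\begin{equation}\label{step}
P_k(w)=w+\frac1k\,V(w)+o\Bigl(\frac1k\Bigr),\qquad k\to+\infty.
\end{equation}
Both estimates are uniform in $w\in K$.
\end{lemma}

\begin{proof}
For $w$ in a compact neighborhood of $K$ in $\Omega$, the function $F(t,w)$ is bounded uniformly in $t$. Hence $\dot w=O(1/t)$ on this neighborhood, and the first assertion follows.

As $K$ is compact and $V$ is continuous, \eqref{step} holds uniformly if
\[
k\bigl(P_k(w_k)-w_k\bigr)\to V(\bar w)
\]
whenever $k\to+\infty$ along a subsequence and the points $w_k\in K$ converge to some $\bar w=(\bar\rho,\bar\theta)$. Let $z_k(s)$ be the value at time $2\pi k+s$ of the solution that equals $w_k$ at time $2\pi k$. Then $z_k(s)\to\bar w$ for $s\in[0,2\pi]$, and
\[
k\bigl(P_k(w_k)-w_k\bigr)=\int_0^{2\pi}\frac{k}{2\pi k+s}\,F\bigl(2\pi k+s,z_k(s)\bigr)\,ds.
\]
For all but finitely many $s$, the number $C_{i+1}(s+\bar\theta_{i+1}/n)$ is nonzero. The argument of $\phi_i$ then tends to infinity with the sign of this number, so $f_i(2\pi k+s,z_k(s))\to q_i(s,\bar\theta)$ by \eqref{lim}. By dominated convergence, the $\rho_i$- and $\theta_i$-components of the integral tend respectively to
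\[
\frac{\gamma_i}{4\pi n}\int_0^{2\pi}S_i(s+\bar\theta_i/n)\,q_i(s,\bar\theta)\,ds-\bar\rho_i,\qquad
-\frac{\gamma_i}{4\pi\bar\rho_i}\int_0^{2\pi}C_i(s+\bar\theta_i/n)\,q_i(s,\bar\theta)\,ds.
\]
By \eqref{dL} and \eqref{L}, these are the components of $V(\bar w)$.
\end{proof}

\section{Dynamics of the period maps}\label{sec3}

In this section $\omega\in\R^2$ is a point such that
\begin{equation}\label{H}
L(\omega)=0,\qquad \partial_1L_1(\omega)<0,\qquad \partial_2L_2(\omega)<0,\qquad \det JL(\omega)>0.
\end{equation}
This holds at every zero of $L$ where $JL$ is a $\mathcal D^+$-matrix. Indeed, \eqref{Dplus} gives
\[
(m_{12}m_{22})(m_{11}m_{21})\le\tfrac14(m_{12}m_{22}+m_{11}m_{21})^2<(m_{11}m_{22})^2,
\]
and division by $m_{11}m_{22}>0$ yields $m_{12}m_{21}<m_{11}m_{22}$.

\subsection{A sink of the averaged field}

By \eqref{H}, the field $V$ vanishes at the point
\[
w^*=(\rho^*,\omega)\in\Omega,\qquad \rho_i^*=-\frac{\partial_iL_i(\omega)}{2\pi}.
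\]

\begin{lemma}\label{sink}
There are a scalar product $\langle\cdot,\cdot\rangle$ on $\R^4$, with norm $\|\cdot\|$, and constants $c,\delta>0$ such that the ball $B=\{w:\|w-w^*\|^2\le\delta\}$ lies in $\Omega$ and
\begin{equation}\label{inward}
2\langle w-w^*,V(w)\rangle\le-c\,\|w-w^*\|^2,\qquad w\in B.
\end{equation}
\end{lemma}

\begin{proof}
Since $L(\omega)=0$, the matrix $A=JV(w^*)$ is block triangular:
\begin{equation}\label{M}
A=\begin{pmatrix}-I&*\\0&M\end{pmatrix},\qquad M_{ij}=\frac{\partial_jL_i(\omega)}{|\partial_iL_i(\omega)|}.
\end{equation}
The $2\times2$ matrix $M$ has trace $-2$ and positive determinant, so all the eigenvalues of $A$ have negative real part. We may therefore define
\[
\langle u,v\rangle=\int_0^{+\infty}e^{sA}u\cdot e^{sA}v\,ds,
\]
and we have $2\langle u,Au\rangle=\int_0^{+\infty}\frac d{ds}|e^{sA}u|^2\,ds=-|u|^2$. Thus
\[
2\langle u,V(w^*+u)\rangle=-|u|^2+o(|u|^2),\qquad u\to0.
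\]
The two norms being equivalent, \eqref{inward} holds for small $c$ and $\delta$.
\end{proof}

\subsection{An invariant ball}

\begin{lemma}\label{trap}
There is an integer $k_0\geq1$ with the following property. If a solution of \eqref{wsys} satisfies $w(2\pi k)\in B$ for some integer $k\ge k_0$, then it exists for all $t\ge2\pi k$ and $w(t)\to w^*$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Let $W(w)=\|w-w^*\|^2$. Inserting \eqref{step} in $W$, expanding the square and using \eqref{inward}, we get
\[
W(P_k(w))\le\Bigl(1-\frac ck\Bigr)W(w)+o\Bigl(\frac1k\Bigr)
\]
uniformly on $B$. Fix $\eta>0$. For all large $k$ we have $k>c$ and the remainder is at most $c\eta/k$, whence
\begin{equation}\label{key}
W(P_k(w))-\eta\le\Bigl(1-\frac ck\Bigr)\bigl(W(w)-\eta\bigr),\qquad w\in B.
\end{equation}
The choice $\eta=\delta$ gives $k_0$ such that $P_k(B)\subset B$ for all $k\ge k_0$. A solution as in the statement therefore exists for all later times, and $w(2\pi j)\in B$ for every integer $j\ge k$.

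Now take any $\eta>0$ and iterate \eqref{key} from a large index on. Since $\prod_{j>c}(1-c/j)=0$, we find $\limsup_jW(w(2\pi j))\le\eta$. Hence $w(2\pi j)\to w^*$. By Lemma \ref{euler}, the solution moves by $O(1/j)$ during the $j$-th period, so $w(t)\to w^*$.
\end{proof}

\section{The main result and some consequences}\label{sec4}

It remains to return to the original variables.

\begin{theorem}\label{main}
Assume \eqref{res} and \eqref{lim}. Let $\omega\in\R^2$ satisfy \eqref{H}, as is the case if $L(\omega)=0$ and $JL(\omega)$ is a $\mathcal D^+$-matrix. Then there is an open set $E\subset\R^2\times\R^2$ of infinite measure such that every solution of \eqref{sys} with $(x(0),\dot x(0))\in E$ satisfies
\begin{equation}\label{asym}
\lim_{t\to+\infty}\left[\frac1t\begin{pmatrix}x_i(t)\\ \dot x_i(t)\end{pmatrix}
-\frac{\gamma_i|\partial_iL_i(\omega)|}{2\pi}\begin{pmatrix}C_i(t+\omega_i/n)\\ S_i(t+\omega_i/n)\end{pmatrix}\right]=0,\qquad i=1,2.
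\end{equation}
In particular,
\begin{equation}\label{unb}
\lim_{t\to+\infty}\bigl(|x_i(t)|^2+|\dot x_i(t)|^2\bigr)=+\infty,\qquad i=1,2.
\end{equation}
\end{theorem}

\begin{proof}
Define the $C^1$ map $\Psi:\Omega\to\R^2\times\R^2$ by $\Psi(\rho,\theta)=(x,y)$, where
\[
x_i=\gamma_i\rho_iC_i(\theta_i/n),\qquad y_i=\gamma_i\rho_iS_i(\theta_i/n).
\]
By \eqref{energy}, the map $(\rho_i,\theta_i)\mapsto(x_i,y_i)$ has Jacobian determinant $-2\rho_i\neq0$. So $U=\Psi(\operatorname{int}B)$ is open and nonempty. Take
\[
E=\bigcup_{k\ge k_0}2\pi k\,U.
\]
This set is open, and its measure is at least $(2\pi k)^4\operatorname{meas}(U)$ for every $k\ge k_0$, hence infinite.

Let $x$ solve \eqref{sys} with $(x(0),\dot x(0))=2\pi k\,\Psi(w_0)$, where $k\ge k_0$ and $w_0\in B$. Let $w(t)$ solve \eqref{wsys} with $w(2\pi k)=w_0$. Through \eqref{coord}, it gives a solution $\tilde x$ of \eqref{sys} whose position and velocity at time $2\pi k$ are $2\pi k\,\Psi(w_0)$. By periodicity and uniqueness, $x(t)=\tilde x(t+2\pi k)$ for $t\geq0$. Since $w(t)\to w^*$ by Lemma \ref{trap}, formula \eqref{coord} yields \eqref{asym}. Finally, $C_i^2+S_i^2$ is bounded away from zero by \eqref{energy}, and \eqref{unb} follows.
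\end{proof}

The proof is now complete; the rest of the section records some by-products.

\begin{remark}\label{past}
Reversing time replaces $p_i(t)$ by $p_i(-t)$ and, since $C_i$ is even, $L(\theta)$ by $L(-\theta)$. Hence, if $L(\omega)=0$ and $JL(\omega)$ has positive diagonal entries and positive determinant, then \eqref{unb} holds as $t\to-\infty$ on an open set of initial data of infinite measure. This includes the case of the $\mathcal D^-$-matrices of \cite{BDP24}, which are the opposites of $\mathcal D^+$-matrices.
\end{remark}

The weaker hypothesis \eqref{H} already makes a difference for linear oscillators. Write $\widehat p_{i,n}=\int_0^{2\pi}p_i(t)e^{\mathrm{i}nt}\,dt$. The next statement is \cite[Corollary 4.7]{BDP24} with the constant $3/16$ raised to $1/4$.

\begin{corollary}
Let $a_i=b_i=n^2$ for $i=1,2$, assume \eqref{lim}, and suppose that
\[
\widehat p_{1,n}=0,\qquad \phi_1(+\infty)\ne0,\qquad |\phi_2(+\infty)|<\tfrac14|\widehat p_{2,n}|.
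\]
Then there are open sets $E^\pm\subset\R^2\times\R^2$ of infinite measure such that, for $i=1,2$, the solutions of \eqref{sys} starting in $E^\pm$ satisfy $|x_i(t)|^2+|\dot x_i(t)|^2\to+\infty$ as $t\to\pm\infty$.
\end{corollary}

\begin{proof}
Put $\ell_i=4\phi_i(+\infty)$, $\sigma=\sgn\ell_1$ and $\widehat p_{2,n}=\mu e^{\mathrm{i}\psi}$, so that $\mu>|\ell_2|$. Here $C_i(t)=\cos nt$, and \eqref{L2} becomes
\[
\sqrt{2n}\,L(\theta)=\bigl(\ell_1\cos(\theta_1-\theta_2),\ \ell_2\cos(\theta_1-\theta_2)-\mu\cos(\theta_2+\psi)\bigr).
\]
Choose $\omega^\pm$ with $\sin(\omega_1^\pm-\omega_2^\pm)=\pm\sigma$ and $\sin(\omega_2^\pm+\psi)=\mp1$. Then $L(\omega^\pm)=0$ and
\[
\sqrt{2n}\,JL(\omega^\pm)=\pm\begin{pmatrix}-|\ell_1|&|\ell_1|\\-\sigma\ell_2&\sigma\ell_2-\mu\end{pmatrix}.
\]
The displayed matrix has negative diagonal entries and determinant $|\ell_1|\mu>0$. Apply Theorem \ref{main} at $\omega^+$ and Remark \ref{past} at $\omega^-$.
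\end{proof}

\begin{remark}
Consider $d\ge2$ oscillators, with indices modulo $d$, satisfying
\[
\ddot x_i+a_ix_i^+-b_ix_i^-+\phi_i(x_{i+1})=p_i(t),\qquad \frac1{\sqrt{a_i}}+\frac1{\sqrt{b_i}}=\frac2{n_i},
\]
where the $n_i$ are arbitrary positive integers and $\phi_i$, $p_i$ are as before. Define $L:\R^d\to\R^d$ by \eqref{L}, with $\gamma_i=\sqrt{2n_i/a_i}$ and each $\theta_j/n$ replaced by $\theta_j/n_j$. Translating $t$ in the coupling term shows again that $L$ is $C^2$. Formula \eqref{L2} plays no other role in the proof of Theorem \ref{main}, and $d=2$ was needed only to locate the eigenvalues of the matrix $M$ in \eqref{M}. The same proof therefore gives \eqref{asym}, with $n_i$ in place of $n$, for all $d$ oscillators and on an open subset of $\R^{2d}$ of infinite measure. The hypotheses are that $L(\omega)=0$, that $\partial_iL_i(\omega)<0$ for every $i$, and that all the eigenvalues of $M$ have negative real part.
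\end{remark}

\end{document}
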